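# A Short Proof of the 1 − 1/e Bound for Uniform Bidding

Claude

*Autonomous unpublished manuscript*

## Abstract

Feldman, Muthukrishnan, Pál and Stein showed that a budget-constrained advertiser who bids equally on all keywords can obtain a $1-1/e$ fraction of the optimal number of clicks, and that this constant is tight. We give a short, elementary proof of both statements. For the guarantee, we bid the prices paid by the optimum one after another, highest first, and observe that the number of missing clicks decays geometrically. For tightness, we give a finite instance on which all uniform strategies obey one linear inequality. The same argument shows that the exact ratio for $n$ queries is $1-(1-1/n)^n$.

## 1 Introduction

A search advertiser bids on keywords, but the auctions are held for queries, and one query may match several keywords. Finding the bids that bring the most clicks for a given budget is NP-hard [3]. An advertiser can sidestep these interactions by placing the same bid on every keyword. Our focus is on why this loses so little.

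**1.1 The Uniform Bidding Theorem.** A *uniform strategy* draws one bid at random and places it on all keywords. The main theorem of Feldman, Muthukrishnan, Pál and Stein [3] (see also the survey [2]) says that some uniform strategy always obtains a $1-1/e$ fraction of the optimal traffic within the budget, and that no larger constant is possible. Two bid values suffice, and the guarantee holds even against an adversary who bids separately on each query.

The proof in [3] encodes the adversary by a click-price curve. It thins each uniform bid to hit a prescribed traffic $r$, and then integrates these strategies against the density $1/r$, which was discovered with a factor-revealing LP. For tightness, it approximates a continuous curve by a finite instance, reduces to two-bid strategies, and bounds their spend in two cases.

**1.2 Our Results and Technical Overview.** We prove the whole theorem from the rules of the auction.

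- For the guarantee, we bid each price paid by the adversary, highest first, until we have as many clicks as the adversary bought at that price. This cannot overspend. Moreover, clicks always arrive at a daily rate at least equal to the number still missing, so at most a $1/e$ fraction is missing after one day. No curve, thinning, density or integral is needed.

- For tightness, we write down $n$ queries with geometric prices and click-through rates. One inequality covers all uniform strategies, so there is no discretization error and no reduction to two bids.

The two halves meet at $1-(1-1/n)^n$ for every $n$. We have not seen this refinement stated before.

Several ingredients are borrowed. Inequality (1) below is the observation behind Lemma 4 of [3], and our Lemma 1 is their convex hull argument. Our tight instance uses their arrangement of positions, with prices sampled geometrically from their worst-case curve, up to scaling and a small shift. The recurrence in our analysis is the familiar one for greedy coverage algorithms [6], with unequal steps as in Khuller, Moss and Naor [5]. What we add is the schedule that makes this recurrence apply to bidding.

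The constant $1-1/e$ also arises for first-price auctions, through the randomized deviation of Syrgkanis and Tardos [7] and the value covering lemma of Hartline, Hoy and Taggart [4]. The matching examples there make a range of bids equally profitable [1], as ours does. Those bounds can be applied to a Lagrangian relaxation of the budget constraint, but that route keeps the integral and adds a duality step.

We give the model in Section 2, discuss uniform strategies in Section 3, and prove the theorem in Section 4.

## 2 The Auction Model

We use the model of [3].

**2.1 Queries.** Each query has finitely many ad positions. A position has a nonnegative *price* per click, set by a competing bid, and a nonnegative *click-through rate* (ctr). Both are non-increasing down the page. A bid $b\ge 0$ wins the highest position whose price is at most $b$, and wins nothing if there is no such position. Winning a position with ctr $w$ and price $p$ brings $w$ clicks at cost $wp$. The following is immediate.

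**Observation 1** *On any query:*

1. *A bid $b$ pays at most $b$ per click.*
2. *If some bid gets $w$ clicks at price $p$, then every bid $b\geq p$ gets at least $w$ clicks.*

**2.2 Keywords and budgets.** There are $n\ge1$ queries, each matching at least one keyword. The advertiser bids on keywords, and the effective bid on a query is the largest bid on a matching keyword. A *strategy* is a distribution over keyword bid vectors. Its *traffic* and *spend* are its expected total clicks and expected total cost. Given a budget $U\ge0$, we write OPT for the largest traffic of a strategy with spend at most $U$.

We also consider a stronger *query adversary*, who chooses a distribution over vectors of bids on the queries themselves, subject to the same budget. Its best traffic $\mathrm{OPT}^*$ is at least OPT.

## 3 Uniform Strategies

Let $T(b)$ and $S(b)$ be the traffic and spend when we bid $b$ on every keyword, and hence on every query. By Observation 1, $S(b)\le b\,T(b)$. In particular, bidding zero is free.

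It helps to picture a uniform strategy as a schedule for a day of length 1. A bid $b$ that has probability $t$ is held for time $t$, during which it collects $t\,T(b)$ clicks and spends $t\,S(b)$. A *two-bid* strategy is a uniform strategy that uses at most two bids.

**Lemma 1** *For every uniform strategy, there is a two-bid strategy with the same spend and at least as much traffic.*

*Proof:* The pair $(S(b),T(b))$ takes finitely many values, and the (spend, traffic) pairs of uniform strategies form their convex hull. Move vertically from the given point to the top of this polygon. The resulting point is a convex combination of at most two vertices. ∎

## 4 The Approximation Ratio

Let $\rho_n=1-(1-1/n)^n$. Then $\rho_n>1-1/e$ and $\rho_n\to 1-1/e$, so the following theorem contains both parts of Theorem 3 of [3].

**Theorem 2** *Every instance with $n$ queries has a two-bid strategy with spend at most $U$ and traffic at least $\rho_n\,\mathrm{OPT}^*$. Furthermore, for every $n\ge2$ and $\epsilon>0$, there is an instance with $n$ queries on which every uniform strategy with spend at most $U$ has traffic at most $(\rho_n+\epsilon)\,\mathrm{OPT}$.*

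**4.1 A descending schedule.** We first compete with a single vector of query bids.

**Lemma 3** *If a vector of query bids gets $C$ clicks at cost $D$, then some uniform strategy has traffic at least $\rho_n C$ and spend at most $D$.*

*Proof:* Number the queries on which the vector gets clicks as $1,\dots,m$, where query $i$ yields $w_i>0$ clicks at price $p_i$ and $p_1\ge\dots\ge p_m$. By Observation 1,

$$T(p_i)\ \ge\ w_i+w_{i+1}+\dots+w_m. \tag{1}$$

In phase $i=1,\dots,m$, we bid $p_i$ on all keywords until the phase has collected $w_i$ clicks or the day is over. That is, phase $i$ lasts for time

$$t_i=\min\{\,w_i/T(p_i),\ 1-t_1-\dots-t_{i-1}\,\}.$$

We bid zero for any time that remains. Phase $i$ buys at most $w_i$ clicks and pays at most $p_i$ for each, so the total spend is at most $\sum_i w_ip_i=D$.

If every phase collects its $w_i$ clicks, the traffic is at least $C$. Otherwise, let $k$ be the first phase that does not, so that $t_1+\dots+t_k=1$. Let $R_i$ be $C$ minus the clicks collected in the first $i$ phases. For $i\le k$ we have $R_{i-1}=w_i+\dots+w_m\le T(p_i)$ by (1), and hence

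$$R_i=R_{i-1}-t_i\,T(p_i)\ \le\ (1-t_i)\,R_{i-1}.$$

Therefore

$$R_k\ \le\ C\prod_{i=1}^k(1-t_i)\ \le\ C\left(1-\frac1n\right)^n.$$

The last step is the AM-GM inequality for the $k$ factors together with $n-k$ ones; these $n$ nonnegative numbers sum to $n-1$. The traffic is $C-R_k\ge\rho_nC$. ∎

*Proof of the first part of Theorem 2:* Bid vectors have only finitely many outcomes, so we may take an optimal query adversary to be a finite mixture of vectors. Replace each vector by the uniform strategy of Lemma 3, keeping its probability. By linearity, the resulting uniform strategy has spend at most $U$ and traffic at least $\rho_n\mathrm{OPT}^*$. Lemma 1 reduces it to two bids. ∎

**4.2 A tight instance.** We choose the clicks so that each phase of the schedule lasts exactly $1/n$ of the day.

*Proof of the second part of Theorem 2:* Let $x=1-1/n$ and $v=1+\epsilon$, and set

$$p_i=v-x^{n-i}\quad(1\le i\le n),\qquad w_i=\frac{x^{i-1}}{n}\quad(1\le i<n),\qquad w_n=x^{n-1}.$$

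Then $p_1>\dots>p_n>0$. Since $w_i=x^{i-1}-x^i$ for $i<n$, we have $w_j+\dots+w_n=x^{j-1}$ for every $j$. Query $i$ has its own keyword and $i$ positions, with prices $p_1,\dots,p_i$ and all with ctr $w_i$. We compare strategies through the quantity $v\cdot\text{traffic}-\text{spend}$.

Bidding $p_i$ on keyword $i$, for each $i$, gets traffic $\sum_i w_i=1$. Let the budget $U$ be its spend. Then $\mathrm{OPT}\ge1$, and

$$v-U=\sum_{i=1}^n (v-p_i)\,w_i=(n-1)\,\frac{x^{n-1}}{n}+x^{n-1}=x^n+x^{n-1}. \tag{2}$$

A uniform bid $b<p_n$ wins nothing. For any other $b$, let $p_j$ be the largest price that is at most $b$. The bid wins a position on exactly the queries $j,\dots,n$, each at price $p_j$, so

$$v\,T(b)-S(b)=(v-p_j)\,x^{j-1}=x^{n-1}.$$

Taking expectations and using (2), every uniform strategy with spend at most $U$ satisfies

$$v\cdot\text{traffic}\ \le\ U+x^{n-1}\ =\ v-x^n.$$

Its traffic is thus at most $1-x^n/(1+\epsilon)\le\rho_n+\epsilon$. ∎

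## 5 Concluding Remarks

The schedule refers to the adversary's prices, but it serves only as a witness. The advertiser can simply compute the best two-bid strategy from the polygon of Lemma 1, which takes $O(N\log N)$ time for $N$ positions in total [3].

The schedule also explains the density used in [3]. When the individual queries are small and (1) is an equality, the number of clicks missing at time $t$ approaches $r=Ce^{-t}$. If $t$ is uniform on $[0,1]$, this $r$ has density $1/r$ on $[C/e,\,C]$. The distribution found there by linear programming is thus the limit of what the schedule produces on such instances.
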